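# A one-page proof of the two-sided spectral bound for non-bipartite Cayley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Liu proved that the nontrivial normalized adjacency eigenvalues of a non-bipartite Cayley graph of degree $d$ and outer vertex expansion $h$ lie in $[-1+ch^2/d,\ 1-Ch^2/d]$. They proved the same for vertex-transitive graphs and Cayley sum graphs. We give a self-contained one-page proof for all three classes, with $c=1/40$ and $C=1/8$. The new step is to average the $L^1$ norm over a circle of eigenfunctions.

## 1. The theorem and its earlier proofs

Let $G$ be a finite undirected $d$-regular graph, $d\ge1$, on a set $V$ of $n\ge2$ vertices. Loops are allowed, and a loop contributes $1$ to the degree. The adjacency matrix $A$ has eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n\ge-d$. Put $\mu_i=\lambda_i/d$.

For $U\subseteq V$, let $\partial U$ be the set of vertices outside $U$ that have a neighbour in $U$. The outer vertex expansion is
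$$h=h_{\rm out}=\min_{0<|U|\le n/2}\frac{|\partial U|}{|U|}.$$
Taking $|U|=\lfloor n/2\rfloor$ shows that $h\le2$.

Let $X$ be a finite group and $S\subseteq X$. If $S=S^{-1}$, the *Cayley graph* joins $x$ and $y$ when $xy^{-1}\in S$. It is vertex-transitive. If $S$ is closed under conjugation, the *Cayley sum graph* joins $x$ and $y$ when $xy\in S$. It need not be vertex-transitive.

**Theorem** (Hu and Liu [HL, Theorems 1.1 and 1.3], here with explicit constants). *Let $G$ be a non-bipartite Cayley graph, vertex-transitive graph or Cayley sum graph. Then*
$$-1+\frac{h^2}{40\,d}\ \le\ \mu_i\ \le\ 1-\frac{h^2}{8\,d}\qquad(2\le i\le n).$$

### Previous work

The upper bound holds for all regular graphs and goes back to Alon [A]; see also Bobkov, Houdré and Tetali [BHT]. The lower bound quantifies a result of Breuillard, Green, Guralnick and Tao [BGGT, Appendix E]. It has been approached in two ways.

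*Combinatorial proofs.* Biswas [B] and Biswas and Saha [BS] obtained a gap of order $h^4/d^8$. Moorman, Ralli and Tetali [MRT] and Saha [S1] obtained order $h^2/d^2$. Saha [S2] also proved $1+\mu_n\ge(1-\mu_2)/(50000d)$. Hu and Liu reached order $h^2/d$, with $c=1/640000$ for Cayley graphs. They combine a Cheeger inequality for signed graphs with the argument of [MRT], which builds a subgroup of index two from an approximate bipartition.

*Spectral proofs.* Following a remark in [BGGT], Li and Liu [LL] treated simple and multiple least eigenvalues separately. In the multiple case they estimate the product of two eigenfunctions. This gives a bound quadratic in the edge expansion, which yields only $h^2/d^2$ in terms of $h$.

Recently Ding, Hu, Liu and Zhou [DHLZ, Theorem 1.2] proved
$$1+\mu_n\ge\min\Big\{\frac2d,\ \frac{1-\mu_2}{4}\Big\}\tag{1}$$
for a class that contains the connected loopless graphs of the Theorem. They also showed that the order of $d$ in the Theorem's lower bound is optimal. Combining (1) with Alon's inequality is the shortest earlier route to the Theorem that I know.

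Inequality (1) rests on a sharp comparison of lower and upper gaps for nonnegative matrices. That comparison is proved from a trace inequality for normalized entrywise squares of positive semidefinite matrices, followed by either Dold's theorem on equivariant maps or Ky Fan's principle.

### What is new

The contribution is a simpler proof. The multiple case, which carries the difficulty in [LL] and [DHLZ], is settled by the single line (5) below.

The idea is as follows. If $\mu_n$ is very close to $-1$, every eigenfunction for $\mu_n$ has nearly constant modulus. This cannot hold along a whole circle of unit eigenfunctions, because at each vertex the value oscillates like a cosine.

The proof needs no signed graphs, subgroup construction, products of eigenfunctions, trace inequalities or topology. It does not assume Alon's inequality.

The other ingredients are known, and they are reproved here in full.

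- Step 1 is a short variant of the level-set argument of [BHT].
- The split by multiplicity and inequality (4) are from [LL, Lemma 3 and Section 4].
- The argument for simple eigenvalues of vertex-transitive graphs goes back to Petersdorf and Sachs [PS].
- Even powers of $A$ are also used for Cayley sum graphs in [DHLZ].

## 2. Proof of the Theorem

For real functions on $V$, write $\mathbb Eu=\frac1n\sum_xu(x)$, $\langle u,v\rangle=\mathbb E(uv)$ and $\|u\|^2=\langle u,u\rangle$. Put
$$Q(u)=\frac1n\sum_{\text{edges }\{x,y\}}\big(u(x)-u(y)\big)^2=d\|u\|^2-\langle u,Au\rangle,\qquad \kappa=\big(\sqrt{1+h}-1\big)^2 .$$
We shall prove
$$d-\lambda_2\ge\kappa,\qquad d+\lambda_n\ge\min\Big\{2,\ \Big(1-\frac8{\pi^2}\Big)\kappa\Big\}.\tag{2}$$
This implies the Theorem. Indeed, $1-8/\pi^2>3/16$, and $h\le2$ gives $1>\kappa\ge h^2/(1+\sqrt3)^2\ge2h^2/15$.

### Step 1. A Poincaré inequality

We claim that every $u:V\to\mathbb R$ satisfies
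$$Q(u)\ge\kappa\big(\|u\|^2-(\mathbb Eu)^2\big).\tag{3}$$

First let $v\ge0$ be supported on at most $n/2$ vertices. Let $w(x)$ be the maximum of $v$ over $x$ and its neighbours. For $s>0$ and $U=\{v^2>s\}$, the set $\{w^2>s\}$ equals $U\cup\partial U$, so it has at least $(1+h)|U|$ elements. Integrating over $s$ gives $\|w\|^2\ge(1+h)\|v\|^2$.

Each nonzero value $w(x)-v(x)$ is the increase of $v$ along an edge whose lower end is $x$. Different vertices $x$ therefore give different edges, and
$$\sqrt{Q(v)}\ \ge\ \|w-v\|\ \ge\ \|w\|-\|v\|\ \ge\ \sqrt\kappa\,\|v\|.$$

For general $u$, let $M$ be a median of $u$. The positive and negative parts $v_\pm$ of $u-M$ are each supported on at most $n/2$ vertices. Since $|u(x)-u(y)|=|v_+(x)-v_+(y)|+|v_-(x)-v_-(y)|$,
$$Q(u)\ \ge\ Q(v_+)+Q(v_-)\ \ge\ \kappa\|u-M\|^2\ \ge\ \kappa\|u-\mathbb Eu\|^2 .$$
This is (3). Applying it to a unit eigenfunction for $\lambda_2$ with mean zero gives $d-\lambda_2\ge\kappa$.

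### Step 2. The eigenvalue $\lambda_n$ is multiple

Every unit eigenfunction $f$ for $\lambda_n$ satisfies $\langle|f|,A|f|\rangle\ge-\langle f,Af\rangle=-\lambda_n$. So (3) gives
$$d+\lambda_n\ \ge\ Q(|f|)\ \ge\ \kappa\big(1-(\mathbb E|f|)^2\big).\tag{4}$$

Take orthonormal eigenfunctions $p,q$ for $\lambda_n$. Each $f_\theta=p\cos\theta+q\sin\theta$ is a unit eigenfunction. At a fixed vertex it is a sinusoid in $\theta$ of amplitude $\sqrt{p^2+q^2}$. The mean of $|\cos\theta|$ is $2/\pi$, so by Cauchy–Schwarz
$$\frac1{2\pi}\int_0^{2\pi}\mathbb E|f_\theta|\,d\theta\ =\ \frac2\pi\,\mathbb E\sqrt{p^2+q^2}\ \le\ \frac{2\sqrt2}{\pi}.\tag{5}$$
Hence $(\mathbb E|f_\theta|)^2\le8/\pi^2$ for some $\theta$, and (4) gives $d+\lambda_n\ge(1-8/\pi^2)\kappa$.

### Step 3. The eigenvalue $\lambda_n$ is simple

Let $f$ span the eigenspace.

Suppose $G$ is vertex-transitive, which includes all Cayley graphs. Automorphisms preserve the eigenspace and the norm, so they send $f$ to $\pm f$. Thus $|f|$ is constant, and we may scale $f$ to take the values $\pm1$. Since $G$ is not bipartite, some vertex $x$ has a neighbour of the same sign. At this vertex,
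$$d+\lambda_n=\sum_{y\sim x}\big(1+f(x)f(y)\big)\ \ge\ 2 .$$

Suppose $G$ is a Cayley sum graph. We may assume $d+\lambda_n<\kappa$. Then $\kappa>0$, so $G$ is connected, and being non-bipartite it has $\lambda_n>-d$. By Step 1,
$$\lambda_2\le d-\kappa<-\lambda_n<d.$$
So $-\lambda_n$ is not an eigenvalue of $A$, and $f$ spans $\ker(A^2-\lambda_n^2I)$. The entry
$$(A^2)_{xy}=\#\{z:\ xz\in S,\ yz\in S\}$$
is unchanged when $(x,y)$ is replaced by $(xg,yg)$. Hence right translations commute with $A^2$ and send $f$ to $\pm f$. Again $|f|$ is constant, and $d+\lambda_n\ge2$ as before.

This proves (2) and the Theorem. ∎

**Remark.** Inequality (3) also holds with $d-\lambda_2$ in place of $\kappa$, by the variational characterization of $\lambda_2$. With this choice, Steps 2 and 3 alone give
$$1+\mu_n\ge\min\Big\{\frac2d,\ \Big(1-\frac8{\pi^2}\Big)(1-\mu_2)\Big\}.$$
This is (1) with $0.189\ldots$ in place of $1/4$. The averaging argument does not recover the constant $1/4$ of [DHLZ], which the Theorem does not require.

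## Appendix. The signed inequality of Hu and Liu

The proof above does not use this appendix. We include it because the level sets of Step 1 also give a short proof of the remaining theorem in the introduction of [HL], with the same constant.

Let $\sigma$ assign a sign $\sigma_{xy}=\pm1$ to each edge of a $d$-regular graph. Let $A^\sigma$ be the signed adjacency matrix, and $\lambda_1^\sigma$ the least eigenvalue of $I-A^\sigma/d$.

Given $U\subseteq V$ and $\tau:U\to\{\pm1\}$, call $x\in U$ *frustrated* if it has a neighbour $y\in U$ with $\tau(x)\ne\sigma_{xy}\tau(y)$. Let $F(U,\tau)$ be the number of frustrated vertices. With $D_f(x)=\max_{y\sim x}|f(x)-\sigma_{xy}f(y)|$, the constants of [HL] are
$$h^\sigma_{\rm out}=\min_{U\ne\emptyset,\ \tau}\frac{2F(U,\tau)+|\partial U|}{|U|},\qquad \lambda^\sigma_\infty=\min_{f\ne0}\frac{\|D_f\|^2}{\|f\|^2}.$$

**Proposition** ([HL, Theorem 1.2]). $\ 2d\lambda_1^\sigma\ge\lambda_\infty^\sigma\ge\big(\sqrt{1+h^\sigma_{\rm out}}-1\big)^2$.

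*Proof.* Bounding a maximum by a sum gives $\|D_f\|^2\le2\langle f,(dI-A^\sigma)f\rangle$. This proves the first inequality.

Put $r=\sqrt{1+h^\sigma_{\rm out}}-1$, so that $h^\sigma_{\rm out}=r^2+2r$. We may assume $r>0$. Taking $U=V$ shows that $h^\sigma_{\rm out}\le2$, so $r<3/4$. Fix $f$ and define the functions
$$a=|f|,\qquad D=D_f,\qquad b=\min\{a,(D-a)_+\}.$$

For $s>0$, take $U=\{f^2>s\}$ and $\tau=\operatorname{sign}f$.

- If $x\in\partial U$, then $a(x)^2\le s<(a(x)+D(x))^2$.
- If $x$ is frustrated by $y$, then $a(x)+a(y)\le D(x)$, so $s<\min\{a(x),a(y)\}^2\le b(x)^2$.

Integrating $h^\sigma_{\rm out}|U|\le2F(U,\tau)+|\partial U|$ over $s$ therefore gives
$$(r^2+2r)\|f\|^2\le\mathbb E\big(2b^2+2aD+D^2\big).$$
Wherever $b>0$, we have $D-ra=(D-a)+(1-r)a\ge(2-r)b$. Also $(2-r)^2\ge2r$, because $r<3/4$. Hence $2b^2\le(D-ra)^2/r$ everywhere. Substituting,
$$(r^2+2r)\|f\|^2\le\Big(1+\frac1r\Big)\|D\|^2+r\|f\|^2,$$
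which rearranges to $\|D\|^2\ge r^2\|f\|^2$. ∎
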